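\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\epsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\opt}{opt}
\DeclareMathOperator{\OPT}{OPT}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\load}{load}
\DeclareMathOperator{\polylog}{polylog}

\begin{document}

\title{Fully dynamic integer programming with few constraints\\ (e.g.\ unbounded knapsack)}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An integer program $\min\{c^\top x : Ax=b,\ x\in\Z_{\ge0}^n\}$ with a constant number $m$ of rows and entries bounded by $\Delta$ can be solved in about $\Delta^{2m}$ time by dynamic programming. If its columns are inserted and deleted online, must it be solved again after every change?

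We show that it need not be, and we determine the exponent of the dynamic problem:
\begin{itemize}
\item A deterministic algorithm inserts or deletes a column in $\Delta^{m+o(1)}$ worst case time, and finds an exact optimum for any right-hand side in the same time, up to logarithmic factors. Costs are arbitrary reals, and nothing is known about future updates.
\item Under the Strong Exponential Time Hypothesis, the exponent $m$ cannot be lowered.
\end{itemize}
The case $m=1$ gives fully dynamic algorithms for unbounded knapsack: an exact one that is almost linear in the largest weight, and a $(1-\eps)$-approximate one that is almost linear in $1/\eps$.
\end{abstract}

\section{Introduction}
\label{sec:intro}

An integer program in standard form asks for
\[
\min\{c^\top x \;:\; Ax=b,\ x\in\Z_{\ge0}^n\}.
\]
We consider a constant number $m$ of rows, and matrices $A$ with integer entries in $[-\Delta,\Delta]$. One row already captures unbounded knapsack and change making. In the {\em fully dynamic} problem, $m$ and $\Delta$ are fixed and $A$ starts with no columns. An {\em update} inserts or deletes a column together with its cost. A {\em query} gives a right-hand side $b$ and asks for an optimal solution.

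The static problem takes $O(\Delta^{2m}+n)$ time, and lowering the exponent $2m$ is as hard as lowering the exponent $2$ of $(\min,+)$-convolution \cite{JR23}. A single change ought to be cheaper. For nonnegative $A$ and bounded $b$, Bellman's recurrence absorbs a new column in time linear in the size of its table. Deletions are harder. A minimum cannot be undone, and one deleted column may occur in every entry of the table. For arbitrary costs, we know of no exact algorithm that handles online deletions faster than recomputation. The question we study is
\begin{center}
\textit{Can an integer program be kept optimal under arbitrary insertions and deletions\\ in time close to $\Delta^m$, the size of one dynamic programming table?}
\end{center}
Our main result is that it can.

\begin{theorem}[Dynamic integer programming, all solutions]
\label{thm:main}
Fix $m\ge1$, let $\Delta\ge4$, and let $\lambda=2^{O(\sqrt{\log\Delta\log\log\Delta})}=\Delta^{o(1)}$. There is a deterministic algorithm for fully dynamic integer programming with real costs that has initialization time $\lambda\Delta^m$, worst case update time $\lambda\Delta^m+O(\log n)$, and worst case query time $\lambda\Delta^m\log(\|b\|_\infty+2)$. A query returns the nonzero entries of an optimal solution, or reports that the program is infeasible or unbounded.
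\end{theorem}

To maintain the optimum for a fixed $b$, one makes a query after each update. Section~\ref{sec:impossible} shows that under the Strong Exponential Time Hypothesis (SETH), no algorithm performs all three operations in $O(\Delta^{m-\delta})$ time for a constant $\delta>0$, even without deletions and costs. The theorem does not allow upper bounds on the variables, so it does not cover 0-1 knapsack.

The dynamic part of the algorithm concerns only solutions that use few columns. For these we maintain the whole table explicitly, with polylogarithmic overhead when the number of columns used is constant.

\begin{theorem}[Dynamic integer programming, short solutions]
\label{thm:short}
Fix $m\ge1$, and let $\Delta\ge4$ and $d\ge1$. There is a deterministic algorithm that maintains, for all $b$ with $\|b\|_\infty\le d\Delta$ at once, a cheapest solution subject to $\|x\|_1\le d$. Its worst case update time is $\Delta^m(d\log\Delta)^{O(d)}+O(\log n)$.
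\end{theorem}

A solution with $k$ columns is one column plus a solution with $k-1$ columns. We cannot afford to keep all these sums current, because an update may change every entry of the table for $k-1$, and each entry occurs in up to $\Theta(\Delta^m)$ sums. For Theorem~\ref{thm:short} we keep logarithmically many outdated copies of that table. The $i$-th copy changes in roughly a $2^{-i}$ fraction of its entries per update, and it is reliable for solutions that avoid roughly $2^i$ exceptional columns. It suffices to add each copy to the exceptional columns of the next one. The overhead of this recursion is exponential in $d$.

Theorem~\ref{thm:main} rests on an effect in the opposite direction. An optimal solution with $d+1$ distinct columns has $d+1$ optimal neighbors, each obtained by dropping one column. This is so restrictive that a table of size $M$ has only about $M^{1+1/d}$ such extensions. Long solutions can therefore be rebuilt from the short ones at query time, and a slowly growing $d$ makes both overheads $\Delta^{o(1)}$.

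Section~\ref{sec:application} applies these results to exact and approximate unbounded knapsack and to $(\min,+)$-convolution.

\paragraph{Related work}
Pseudopolynomial algorithms for fixed $m$ go back to \cite{Pap81} and were improved in \cite{EW20,JR23}; see \cite{AT19} for $m=1$. The static bound can be lowered for special costs. Unbounded knapsack takes $\widetilde O(n+(w_{\max}+p_{\max})^{1.5})$ time when weights and profits are integers bounded by $w_{\max}$ and $p_{\max}$ \cite{BC22}. The recent subquadratic 3SUM algorithm \cite{AV26} applies to polynomially bounded integer costs through known reductions \cite{CMWW19,JR23}. Recomputation would match Theorem~\ref{thm:main} only with an almost linear static algorithm, and none is known to us.

On the dynamic side, \cite{Epp97} maintains subset sums, where there are no costs, and \cite{EMNSW21,HNRS23} maintain approximate knapsack solutions. The update time of \cite{HNRS23} is quadratic in $1/\eps$.

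Several ingredients of our proof come from earlier work. Setting aside elements on which many stored answers depend is used for closest pairs \cite{Cha20} and shortest paths \cite{ACK17,PW20}. Threads with geometrically growing periods give worst case bounds in \cite{OvL81,PR23}. Lemma~\ref{lem:load} is a form of the zeroing game of \cite{DS87,LO88}. Section~\ref{sec:all} uses the support bound of \cite{ES06} for lexicographically least solutions, as in \cite{Kle22,DMZ23}, the Steinitz argument of \cite{EW20}, and the boxes around $b/2^i$ of \cite{JR23}. Lemma~\ref{lem:extend} is a hypergraph version of triangle listing \cite{CN85}, and its exponent is that of Loomis--Whitney joins \cite{NPRR18}.

\paragraph{Notation}
We write $[i:j]$ for $\{i,\ldots,j\}$, and $\log$ has base two. Hidden constants may depend on $m$. Arithmetic on costs, and on integers of $O(\log(n+\Delta+\|b\|_\infty))$ bits, takes unit time.

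Let $\U=[-\Delta:\Delta]^m$ and $N=|\U|$. Among columns with the same vector, only a cheapest one matters. We keep a search tree for each vector, at $O(\log n)$ time per update, and regard the current columns as a set $E\subseteq\U$ with costs $c_a$. An original update becomes at most one deletion from $E$ followed by at most one insertion.

A {\em solution over $E$} is a vector $x\in\Z_{\ge0}^{\U}$ with $\supp(x)\subseteq E$, stored as the list of its nonzero entries. Its {\em image} is $Ax=\sum_a x_a a$, its {\em cost} is $\sum_a x_ac_a$, and its {\em size} is $|x|=\sum_a x_a$. The indicator vectors of a set $J$ and of a column $a$ are $\one_J$ and $\one_a$. The total order $\prec$ compares solutions by cost, then by size, then lexicographically. Adding the same vector to two solutions preserves their order. The symbol $\bot$ means ``no solution'' and is larger than every solution. Finally, $\opt_k(E,g)$ is the least solution over $E$ with image $g$ and size at most $k$, or $\bot$ if there is none.

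\section{Algorithm -- Short solutions}
\label{sec:short}

This section proves Theorem~\ref{thm:short}. Set
\[
\Gamma=[-d\Delta:d\Delta]^m,\qquad R=|\Gamma|,\qquad L=\lceil\log R\rceil,\qquad q=1+\lceil d(2\ln(2N)+1)\rceil .
\]
For $k\in[0:d]$ we construct a data structure $\mathcal D_k$ that keeps $\opt_k(E,g)$ in an array indexed by $g\in\Gamma$. The array of $\mathcal D_0$ never changes. Let $k\ge1$ and suppose that $\mathcal D_{k-1}$ has been constructed.

The structure $\mathcal D_k$ runs threads $0,\ldots,L$. Thread $i$ owns a private instance of $\mathcal D_{k-1}$, a table $T_i$ indexed by $\Gamma$, and a set $H_i\subseteq E$ of exceptional columns. Thread $0$ is exact: it forwards every update to its instance, copies $\opt_{k-1}(E,\cdot)$ into $T_0$, and keeps $H_0=\emptyset$.

The other threads follow Algorithm~\ref{algo:thread}. Thread $i$ rewrites its table cyclically, one block per update, with period $s=2^i$. It also rewrites at once every entry that uses a deleted column. To keep this work small, it controls
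\[
\load(a)=|\{g\in\Gamma: a\in\supp(T_i[g])\}|,
\]
where $\supp(\bot)=\emptyset$. After each batch of writes it {\em freezes} a column of maximum load, which hides that column from the private instance for one period. The set $F$ of frozen columns is local to the thread.

\begin{algorithm}[!htbp]
\caption{Short solutions -- Thread $i\in[1:L]$ of $\mathcal D_k$}
\label{algo:thread}
\begin{algorithmic}[1]
\State $s\gets2^i$, $\beta\gets\lceil R/s\rceil$, $F\gets\emptyset$, $H_i\gets\emptyset$, $T_i\gets\opt_{k-1}(\emptyset,\cdot)$
\State Partition $\Gamma$ into blocks $\Gamma_0,\ldots,\Gamma_{s-1}$ of size at most $\beta$ \Comment{Blocks may be empty}
\For{$t=1,2,\ldots$} \Comment{Every change of $E\setminus F$ is passed to the private $\mathcal D_{k-1}$}
\State Receive the $t$-th update of $E$, and set $Z\gets\Gamma_{t\bmod s}$
\If{the update deletes a column $a$}
\State $F\gets F\setminus\{a\}$ and $Z\gets Z\cup\{g:a\in\supp(T_i[g])\}$ \label{line:purge}
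\EndIf
\State Split $Z$ into $\lceil|Z|/\beta\rceil$ batches of size at most $\beta$
\For{each batch}
\State $T_i[g]\gets\opt_{k-1}(E\setminus F,g)$ for all $g$ in the batch \label{line:write}
\State Add to $F$ a column of $E\setminus F$ with maximum load, if there is one \label{line:freeze} \Comment{Freeze}
\EndFor
\State Remove from $F$ the columns whose latest freezing was in update $t-s$ \Comment{Thaw}
\State $H_i\gets$ the columns of $E$ that were inserted or frozen in updates $[t-2s+1:t]$
\EndFor
\end{algorithmic}
\end{algorithm}

A rewritten entry raises the loads of other columns, and any of those may be deleted next. The first lemma shows that the loads stay small nonetheless.

\begin{lemma}
\label{lem:load}
In every thread $i\ge1$, every column has load at most $(q-1)\beta$ at all times.
\end{lemma}
\begin{proof}
A column has load zero whenever it enters $E\setminus F$. For an inserted column, this holds because all entries using it were rewritten when it was last deleted, if it ever was. A thawed column was frozen throughout the writes of the last $s$ updates, and those writes cover all of $\Gamma$.

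Let $z_a=\load(a)/(2d\beta)$ for $a\in E\setminus F$, and let $z_a=0$ for all other $a\in\U$. We claim that $\Phi=\sum_{a\in\U}e^{z_a}$ is at most $2N$ before and after every batch. Initially $\Phi=N$. Insertions and thaws leave $\Phi$ unchanged, and deletions do not increase it.

A batch writes at most $\beta$ entries with at most $d$ columns each. Hence the increases of the $z_a$ sum to at most $1/2$. Let $\mu$ be the largest $z_a$ after Line~\ref{line:write}. Since $e^{z'}-e^z\le(z'-z)e^{z'}$, that line raises $\Phi$ by at most $e^\mu/2$. Line~\ref{line:freeze} then lowers $\Phi$ by $e^\mu-1$. If $e^\mu\ge2$, the batch does not increase $\Phi$. Otherwise every term of $\Phi$ is below $2$. This proves the claim.

It follows that $z_a\le\ln(2N)+1/2$ even during a batch. An unfrozen column thus has load at most $d\beta(2\ln(2N)+1)\le(q-1)\beta$. The load of a frozen or deleted column does not grow.
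\end{proof}

The next lemma collects everything that $\mathcal D_k$ needs from its threads.

\begin{lemma}
\label{lem:thread}
For every $i\in[0:L]$, the following hold after each update.
\begin{itemize}
\item Each $T_i[g]$ is $\bot$ or a solution over $E$ with image $g$ and size at most $k-1$.
\item Every solution $y$ over $E\setminus H_i$ with $|y|\le k-1$ satisfies $T_i[Ay]\preceq y$.
\item $|H_i|=O(q2^i)$. The update changes $O(q)$ members of $H_i$ and $O(qR/2^i)$ entries of $T_i$, and causes at most $2q+1$ updates of the private instance.
\end{itemize}
\end{lemma}
\begin{proof}
All claims are clear for $i=0$, so let $i\ge1$ and consider update $t$. The first claim follows from Lines~\ref{line:purge} and~\ref{line:write}. These lines also show that no column of a stored entry has been deleted since the entry was written, so its cost has not changed.

For the second claim, suppose first that $t\le2s$. Then $H_i=E$, so $y=0$, and $T_i[0]\preceq0$ holds at all times. Now let $t>2s$. A column of $E\setminus H_i$ was last inserted by update $t-2s$, and was not frozen after that update. It was therefore in $E\setminus F$ throughout updates $[t-s+1:t]$. The entry $T_i[Ay]$ was last written during these updates, and $y$ took part in that minimization.

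For the third claim, Lemma~\ref{lem:load} gives $|Z|\le q\beta$, and $\beta\le2R/2^i$ because $2^i<2R$. An update has at most $q$ batches, hence at most $q$ freezes and at most $q$ thaws. This bounds the number of private updates. At most $q+1$ columns are inserted or frozen in any update. Hence $|H_i|\le2s(q+1)$, at most $q+1$ columns enter $H_i$, and at most $q+2$ leave it.
\end{proof}

We now combine the threads. Put $H_{L+1}=E$. For each $g\in\Gamma$, the structure $\mathcal D_k$ keeps a balanced search tree, ordered by $\prec$, of the {\em candidates}
\begin{equation}
\label{eq:candidates}
\one_a+T_i[g-a]\qquad\big(i\in[0:L],\ a\in H_{i+1},\ g-a\in\Gamma,\ T_i[g-a]\ne\bot\big).
\end{equation}
Equal candidates are distinguished by $(i,a)$. The tree for $g=0$ also holds the zero solution. After the threads have processed an update, $\mathcal D_k$ updates the affected candidates and copies the minimum of each tree to its array. The minimum of an empty tree is $\bot$.

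\begin{lemma}
\label{lem:correct}
The least candidate for $g$ is $\opt_k(E,g)$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:thread}, every candidate is a solution over $E$ with image $g$ and size at most $k$. It remains to treat the case where $x=\opt_k(E,g)$ is neither $\bot$ nor zero. Since $H_0=\emptyset$ and $H_{L+1}=E$, there is an $i\in[0:L]$ such that $\supp(x)$ avoids $H_i$ and contains some $a\in H_{i+1}$. The solution $y=x-\one_a$ has size at most $k-1$ and avoids $H_i$. Thus $T_i[g-a]\preceq y$, and the candidate $\one_a+T_i[g-a]$ is at most $x$.
\end{proof}

Theorem~\ref{thm:short} now follows from a bound on the running time.

\begin{lemma}
\label{lem:time-short}
The worst case update time of $\mathcal D_d$ is $\Delta^m(d\log\Delta)^{O(d)}$.
\end{lemma}
\begin{proof}
Let $u_k$ be the worst case update time of $\mathcal D_k$, so that $u_0=O(1)$. A thread can find $Z$, the loads, the columns to thaw and the set $H_i$ by scanning $T_i$ and $\U$ once per batch and once per update. Since $N\le R$, this takes $O(qdR)$ time.

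A changed entry of $T_i$ affects one candidate in \eqref{eq:candidates} for each member of $H_{i+1}$, and $|H_{i+1}|=O(q2^i)$. This bound also holds for $i=L$, as $|E|\le R\le2^L$. A changed member of $H_{i+1}$ affects at most $R$ candidates. By Lemma~\ref{lem:thread}, index $i$ causes
\[
O(qR/2^i)\cdot O(q2^i)+O(q)\cdot R=O(q^2R)
\]
tree operations. A tree has $O(LN)$ elements and a comparison takes $O(d)$ time, so each operation takes $O(dL)$ time. Summing over the threads gives
\[
u_k\le(L+1)(2q+1)\,u_{k-1}+O(dq^2L^2R).
\]
The lemma follows because $L=O(\log(d\Delta))$, $q=O(d\log\Delta)$ and $R\le(3d\Delta)^m$.
\end{proof}

\begin{remark}[Initialization and space]
\label{rem:init}
The structure $\mathcal D_d$ consists of at most $(L+1)^{d+1}$ nested instances. Each is initialized in $O(LR)$ time and stores $O(LNR)$ candidates. Initialization therefore takes $\Delta^m(d\log\Delta)^{O(d)}$ time, and the space is $\Delta^{2m}(d\log\Delta)^{O(d)}$.
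\end{remark}

\section{Algorithm -- All solutions}
\label{sec:all}

We turn to Theorem~\ref{thm:main}. Updates are passed to $\mathcal D_d$, and our task is to answer a query from its array. Let $\sigma$ be the largest integer with $2^\sigma\le(2\sigma\Delta+1)^m$. Then $\log\Delta<\sigma=O(\log\Delta)$. We assume $d\le\sigma$.

Call $E$ {\em bounded} if no solution over $E$ has image $0$ and negative cost. Call a solution {\em canonical} if it is the least solution over $E$ with its image, among solutions of all sizes. Distinct canonical solutions have distinct images. The following facts are standard \cite{ES06,EW20,Kle22}, and we include their proofs.

\begin{lemma}
\label{lem:canonical}
If $E$ is bounded, then every feasible $b$ has a canonical solution $x$. Moreover,
\begin{itemize}
\item every solution $y$ with $y\le x$ coordinatewise is canonical;
\item $|\supp(x)|\le\sigma$ and $|x|<(\|b\|_\infty+4m\Delta+1)^m$.
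\end{itemize}
\end{lemma}
\begin{proof}
By Dickson's lemma, only finitely many solutions with image $b$ are coordinatewise minimal. Any other solution with image $b$ is one of these plus a nonzero solution with image $0$. That summand has nonnegative cost and positive size. Hence the least of the minimal solutions is canonical.

If $y\le x$ and some $y'\prec y$ had the same image as $y$, then $x-y+y'\prec x$ would have image $b$. This proves the first claim.

Let $r=|\supp(x)|$. The $2^r$ vectors $\one_J$ with $J\subseteq\supp(x)$ are canonical, so they have distinct images in $[-r\Delta:r\Delta]^m$. Thus $r\le\sigma$.

For the size, suppose $t=|x|\ge1$. The Steinitz lemma \cite{GS80} states that vectors in $\R^m$ with norm at most $\rho$ and sum zero can be ordered so that all partial sums have norm at most $m\rho$. Apply it, with the maximum norm and $\rho=2\Delta$, to the $t$ vectors $a-b/t$, where $a$ runs over the columns of $x$ with multiplicity. The first $j$ columns in the resulting order form a canonical solution whose image is within $2m\Delta$ of $(j/t)b$. These $t+1$ images are distinct, and each of their coordinates takes at most $\|b\|_\infty+4m\Delta+1$ values.
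\end{proof}

By the first claim, a canonical solution can be assembled one column at a time through canonical solutions. Trying every column on every table entry would take quadratic time. We list only those extensions that the table supports in $d+1$ different ways, together with a limited number of others.

\begin{lemma}
\label{lem:extend}
Let $S$ be a set of at most $M=(4\sigma\Delta+1)^m$ solutions over $E$, each with support size at most $\sigma$. In $M^{1+1/d}\sigma^{O(d)}$ time one can compute a list $\textsc{Extend}(S)$ of solutions over $E$ that contains every $x$ such that $x-\one_a\in S$ for at least $d+1$ distinct columns $a$.
\end{lemma}
\begin{proof}
For a solution $z$, let $G_z$ be the $d$-uniform hypergraph whose edges are the $d$-sets $J$ with $z+\one_J\in S$. Each $G_z$ has at most $M$ edges. We build all nonempty $G_z$ by enumerating the $d$-subsets of the supports of the members of $S$. There are at most $\sigma^dM$ edges in total.

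In a $d$-uniform hypergraph, the {\em link} of a $(d-1)$-set $I$ is the set of all $a\notin I$ for which $I\cup\{a\}$ is an edge. We claim that a nonempty hypergraph with at most $M$ edges has a nonempty link of size at most $dM^{1/d}$. Let $\ell$ be the smallest size of a nonempty link. Start from an ordered edge. For $j=1,\ldots,d$ in turn, replace its $j$-th element by any member of the link of the other $d-1$ elements. Each step has at least $\ell$ choices, and different sequences of choices end in different ordered edges. Hence $\ell^d\le d!\,M$, which proves the claim.

We process each $G_z$ as follows. While it has an edge, choose a set $I$ with a smallest nonempty link $\Lambda$. Output $z+\one_{I\cup\{a,a'\}}$ for all distinct $a,a'\in\Lambda$, and remove the $|\Lambda|$ edges that contain $I$. By the claim, this produces at most $dM^{1/d}$ outputs per removed edge, so at most $d\sigma^dM^{1+1/d}$ in all. Each edge belongs to $d$ links. With search trees for the links and their sizes, we spend $\sigma^{O(1)}$ time per edge and per output, since $d\le\sigma$ and $\log M=O(\sigma)$.

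Suppose that $x-\one_a\in S$ for all $a$ in a $(d+1)$-set $Q$. Then $z=x-\one_Q$ is nonnegative, and all $d$-subsets of $Q$ are edges of $G_z$. Consider the first step that removes one of these edges. Its set $I$ lies in $Q$, say $Q=I\cup\{a,a'\}$. Both $I\cup\{a\}$ and $I\cup\{a'\}$ are present when the step begins, so the step outputs $x$.
\end{proof}

Algorithm~\ref{algo:query} fills one table $S_i$ for each of the boxes
\[
B_i=\{g\in\Z^m:\|g-b/2^i\|_\infty\le2\sigma\Delta\},
\]
which have at most $M$ points each. To {\em offer} a solution $y$ to $S_i$ means to set $S_i[Ay]\gets y$ if $Ay\in B_i$, $|\supp(y)|\le\sigma$ and $y\prec S_i[Ay]$, and to do nothing otherwise. We also write $S_i$ for the set of solutions stored in the table.

\begin{algorithm}[!htbp]
\caption{All solutions -- Query with right-hand side $b$}
\label{algo:query}
\begin{algorithmic}[1]
\State $K\gets\lceil m\log(\|b\|_\infty+4m\Delta+1)\rceil$
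\For{$i=K,K-1,\ldots,0$}
\State $S_i[g]\gets\bot$ for all $g\in B_i$
\If{$i=K$}
\State Offer every solution in the array of $\mathcal D_d$ to $S_i$ \label{line:seed}
\Else
\State Offer $2u-\one_J$ to $S_i$ for all $u\in S_{i+1}$ and $J\subseteq\supp(u)$ with $|J|\le d$ \label{line:double}
\EndIf
\For{$r=1,\ldots,\sigma$}
\State Compute $\textsc{Extend}(S_i)$ and offer its members to $S_i$ \label{line:extend}
\EndFor
\EndFor
\State \Return $S_0[b]$
\end{algorithmic}
\end{algorithm}

The tables may contain solutions that are not canonical. We need only that certain scaled copies of the optimum are present. An {\em $i$-rounding} of $x$ is an integer vector $v$ with $\lfloor x/2^i\rfloor\le v\le\lceil x/2^i\rceil$ coordinatewise.

\begin{lemma}
\label{lem:rounding}
Let $E$ be bounded, let $b$ be feasible, and let $x$ be its canonical solution. For every $i\in[0:K]$, the table $S_i$ contains all $i$-roundings of $x$ at the end of iteration $i$.
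\end{lemma}
\begin{proof}
We use downward induction on $i$. Fix an $i$-rounding $v$, and let $Y$ be the set of its odd coordinates. For $J\subseteq Y$ put
\[
v_J=2\lfloor v/2\rfloor+\one_J ,
\]
so that $v_Y=v$. We have $v_J\le v\le x$. By Lemma~\ref{lem:canonical}, $v_J$ is canonical and has support size at most $\sigma$. It differs from $x/2^i$ by less than $2$ in each coordinate of $\supp(x)$ and agrees with it elsewhere, so $Av_J\in B_i$. Consequently, once $v_J$ is offered, it is stored and is never replaced.

We first show that $v_J$ is offered on Line~\ref{line:seed} or Line~\ref{line:double} when $|J|\le d$. If $i=K$, then $|x|<2^K$ by Lemma~\ref{lem:canonical}, so $v$ is a 0-1 vector and $v_J=\one_J$. This is a canonical solution of size at most $d$. It therefore equals $\opt_d(E,A\one_J)$ and is offered on Line~\ref{line:seed}. If $i<K$, let $u=\lfloor v/2\rfloor+\one_J$. Then
\[
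\lfloor x/2^{i+1}\rfloor\le\lfloor v/2\rfloor\le u\le\lceil v/2\rceil\le\lceil x/2^{i+1}\rceil ,
\]
so $u\in S_{i+1}$ by the induction hypothesis. As $J\subseteq\supp(u)$ and $v_J=2u-\one_J$, Line~\ref{line:double} offers $v_J$.

Next, after $r$ executions of Line~\ref{line:extend}, the table holds every $v_J$ with $|J|\le d+r$. We have just shown this for $r=0$. If $r\ge1$ and $|J|=d+r$, then $v_J-\one_a=v_{J\setminus\{a\}}$ is in the table before the $r$-th execution, for each of the at least $d+1$ columns $a\in J$. By Lemma~\ref{lem:extend}, that execution offers $v_J$. Since $|Y|\le\sigma$, the table finally holds $v_Y=v$.
\end{proof}

\begin{lemma}
\label{lem:time-query}
Algorithm~\ref{algo:query} takes $\Delta^{m+m/d}(\log\Delta)^{O(d)}\log(\|b\|_\infty+2)$ time.
\end{lemma}
\begin{proof}
Line~\ref{line:seed} makes at most $R\le M$ offers, and Line~\ref{line:double} makes at most $(\sigma+1)^dM$. The $\sigma$ calls to $\textsc{Extend}$ take $M^{1+1/d}\sigma^{O(d)}$ time. Every offered vector has $O(\sigma)$ nonzero entries of $O(K)$ bits, so an offer takes $\sigma^{O(1)}$ time. There are $K+1$ iterations, and $M=O((\Delta\log\Delta)^m)$.
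\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $d=\lceil\sqrt{\log\Delta/\log\log\Delta}\,\rceil\le\sigma$. Both $(d\log\Delta)^{O(d)}$ and $\Delta^{m/d}$ are then $2^{O(\sqrt{\log\Delta\log\log\Delta})}$. We maintain two instances of $\mathcal D_d$, one with the true costs and one with all costs zero. Lemma~\ref{lem:time-short} and Remark~\ref{rem:init} give the update and initialization times.

A query first tests whether $E$ is bounded. The cone $\{z\ge0:Az=0\}$ is generated by integer vectors. By Farkas' lemma, $E$ is therefore bounded exactly when some $y\in\R^m$ satisfies $y^\top a\le c_a$ for all $a\in E$. This system has $m$ variables and at most $N$ inequalities. Linear programming in fixed dimension takes deterministic linear time \cite{Meg84}, so the test takes $O(N)$ time.

If $E$ is bounded, we run Algorithm~\ref{algo:query} with the true costs. It only stores solutions over $E$, so it returns $\bot$ when $b$ is infeasible. Otherwise it returns the canonical solution $x$ by Lemma~\ref{lem:rounding}, because $x$ is its own $0$-rounding.

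If $E$ is not bounded, the program is unbounded whenever it is feasible. We decide feasibility by running Algorithm~\ref{algo:query} with the zero costs, under which $E$ is bounded. In both cases Lemma~\ref{lem:time-query} gives the query time.
\end{proof}

\section{Application}
\label{sec:application}

All three applications use a single row.

\subsection{Exact unbounded knapsack}

\paragraph{Dynamic unbounded knapsack} Each item has an integer weight in $[1:w_{\max}]$ and a real profit, and may be packed any number of times. Items are inserted and deleted. A query asks for a most profitable packing of weight at most $W$. Solving the instance from scratch takes $\widetilde O(n+w_{\max}^2)$ time with the algorithms of \cite{AT19,JR23}.

Represent an item of weight $w$ and profit $p$ by the column $w$ with cost $-p$, and add a slack column $1$ with cost $0$. Theorem~\ref{thm:main} then gives the following.

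\begin{theorem}[Dynamic unbounded knapsack]
Unbounded knapsack has a deterministic exact fully dynamic algorithm with worst case update time $w_{\max}^{1+o(1)}+O(\log n)$. It finds an optimal packing for any capacity $W$ in $w_{\max}^{1+o(1)}\log(W+2)$ time.
\end{theorem}

\subsection{Approximate unbounded knapsack}

\paragraph{Dynamic approximate knapsack} Now let the weights be positive reals and the profits positive integers. Let $V$ be a known upper bound on the optimum of every query, and put $h=\lceil\log(V+1)\rceil$. A {\em bundle} consists of $2^r$ copies of one item, where $r\in[0:h-1]$. Treating bundles as items reduces the problem to 0-1 knapsack, for which the following is known.

\begin{theorem}[\cite{HNRS23}]
A $(1+\eps)$-approximate solution to 0-1 knapsack can be maintained under insertions and deletions with worst case update time $\eps^{-2}\log^2(nP)\polylog(\eps^{-1}\log(nP))$, where $P$ is the total profit.
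\end{theorem}

For the unbounded problem we make the dependence on $1/\eps$ almost linear.

\begin{theorem}[Dynamic approximate unbounded knapsack]
For $\eps\in(0,1/2]$, unbounded knapsack has a deterministic fully dynamic $(1-\eps)$-approximation algorithm with worst case update and query time $(1/\eps)^{1+o(1)}\polylog(nV)$.
\end{theorem}
\begin{proof}
Let $\Delta=\lceil2h/\eps\rceil$. For each power of two $P\le V$, put $\theta=\eps P/h$ and keep one instance of Theorem~\ref{thm:main}. A bundle of profit $p<2P$ becomes the column $\lfloor p/\theta\rfloor$, whose cost is the weight of the bundle. We also add the column $-1$ with cost $0$. The optimum for right-hand side $b$ is then the least weight of a multiset of bundles with rounded profit at least $b$.

Given a capacity $W$, we find in each instance, by binary search, the largest $b\in[0:\Delta]$ whose optimum is at most $W$. We return the most profitable of the packings found. An update makes $O(h^2)$ column updates and a query makes $O(h\log\Delta)$ queries, which gives the time bound.

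Suppose the optimal profit $\OPT$ is positive. Among packings of profit exactly $\OPT$, let $x$ be the lightest, with ties broken lexicographically. By the exchange argument of Lemma~\ref{lem:canonical}, the packings $y\le x$ have distinct profits. Hence $\prod_j(x_j+1)\le V+1$. The binary expansion of $x_j$ has at most $\log(x_j+1)$ ones, so $x$ splits into at most $h$ bundles.

Consider the instance with $P\le\OPT<2P$. The rounded profit of these bundles lies between $\OPT/\theta-h$ and $\Delta$. The packing found in this instance therefore has profit at least $\OPT-h\theta\ge(1-\eps)\OPT$.
\end{proof}

\subsection{Min-plus convolution}

\paragraph{Dynamic convolution} The $(\min,+)$-convolution of sequences $f_1,\ldots,f_k:[0:\ell-1]\to\R$ maps $t$ to the minimum of $f_1(i_1)+\cdots+f_k(i_k)$ over $i_1+\cdots+i_k=t$. An update sets one input entry to an arbitrary value. For $k=2$, one heap per output entry gives $O(\ell\log\ell)$ update time. For $k=3$ this approach takes quadratic time, since an update can change the entire convolution of $f_1$ and $f_2$.

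\begin{theorem}[Dynamic convolution]
For every fixed $k$, all entries of the $(\min,+)$-convolution of $k$ sequences of length $\ell$ can be maintained deterministically with worst case update time $\ell\polylog(\ell)$.
\end{theorem}
\begin{proof}
Represent $f_j(i)$ by the column $i+k\ell(k+1)^{j-1}$ with cost $f_j(i)$, and apply Theorem~\ref{thm:short} with $d=k$ and $\Delta=O(\ell)$. For $t\in[0:k(\ell-1)]$, read the entry at $t+k\ell\sum_{j=1}^k(k+1)^{j-1}$. In a solution of size at most $k$, the indices $i$ sum to less than $k\ell$, and each sequence is used at most $k$ times. Such a solution has this image exactly when its indices sum to $t$ and it uses each sequence once.
\end{proof}

\section{Impossibility of a smaller exponent}
\label{sec:impossible}

\paragraph{The exponent $m$ is necessary} Jansen and Rohwedder \cite{JR23} derive static lower bounds for feasibility from the hardness of Subset Sum. The hard instances have few columns, so the same argument applies to dynamic algorithms. We give it in the form that we need.

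\begin{theorem}
Assume SETH, and fix $m\ge1$, $\delta\in(0,1)$ and $C\ge0$. No algorithm supports initialization, insertions, and feasibility queries with $\|b\|_\infty\le\Delta$ in $O(n^C\Delta^{m-\delta})$ amortized time each, where $n$ is the total number of insertions.
\end{theorem}
\begin{proof}
By \cite{ABHS22}, SETH implies that for every $\eps>0$ there is a $\gamma>0$ such that Subset Sum with $\nu$ positive integers and target $\tau$ cannot be solved in $O(\tau^{1-\eps}2^{\gamma\nu})$ time. Take $\eps=\delta/m$ and a constant integer $k\ge(C+1)/\gamma$.

Split the integers into $k$ groups of size at most $\lceil\nu/k\rceil$. Let $M_1=k\tau+1$ and $M_2=k2^k$. For every subset sum $u\le\tau$ of group $j$, including $u=0$, create the number $u+M_1(2^{j-1}+M_2)$. The new target is
\[
\tau'=\tau+M_1(2^k-1+kM_2)=O(\tau).
\]
A subset with sum $\tau$ gives $k$ new numbers with sum $\tau'$. Conversely, take a multiset of new numbers with sum $\tau'$. It has at most $k$ members, since $\tau'<(k+1)M_1M_2$. Its terms $u$ then sum to less than $M_1$, and its terms $2^{j-1}$ sum to less than $M_2$. It follows that the terms $u$ sum to $\tau$, the terms $2^{j-1}$ sum to $2^k-1$, and there are exactly $k$ members. Any $k$ powers of two with sum $2^k-1$ are distinct. Hence each group is used once, and we obtain a subset with sum $\tau$.

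Let $\Delta\ge4$ be the least integer with $\Delta^m>\tau'$. Write each new number as the column of its $m$ digits in base $\Delta$, least significant first, and write $\tau'$ as $b$ in the same way. For each $i<m$, add a carry column with $-\Delta$ in row $i$, $1$ in row $i+1$, and zeros elsewhere. The resulting program is feasible exactly when a multiset of the new numbers sums to $\tau'$.

This program has $n=O(2^{\nu/k})$ columns. Inserting them and making one query would solve Subset Sum in $O(n^{C+1}\Delta^{m-\delta})=O(2^{\gamma\nu}\tau^{1-\eps})$ time, which contradicts SETH.
\end{proof}

\end{document}
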